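\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\hc}{\operatorname{hc}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Computing the minimal genus of fibered knots]
{The minimal genus of fibered knots in a 3-manifold is computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that computes the least genus of a fibered knot in any closed oriented 3-manifold.
More generally, we show that it is decidable whether one closed 3-manifold arises from another by cutting along a given compact surface and regluing.
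Cusp geometry, almost normal surfaces and virtual specialness supply the bound on which the algorithm rests.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A closed connected oriented 3-manifold $X$ always has an open book decomposition whose binding is a knot \cite{My}.
Write $\op(X)$ for the least genus of such a fibered knot.
Upper bounds for $\op(X)$ can be found by listing monodromies.
The difficulty is to show that no fibered knot of smaller genus exists.

The lens spaces with $\op=1$ were determined by Baker \cite{Ba}, following Morimoto \cite{Mo}.
Sakasai defined a homological lower bound $\hc(X)\le\op(X)$.
Nozaki \cite{No}, who points out how hard $\op$ is to compute, proved that $\hc=1$ for all lens spaces, so this bound is not sharp even for them.
Heegaard genus can be computed for Haken manifolds \cite{Jo95,La08} and for closed non-Haken manifolds \cite{Li}, by methods that produce a finite list of candidate surfaces.
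For open books, the binding is unknown and the associated Heegaard splitting may be stabilized.
Moreover, $S^3$ already contains infinitely many fibered knots of genus two \cite{Mt}.
To our knowledge, no algorithm was known even for deciding whether $\op(X)\le2$.

We solve the problem for all genera and all closed oriented 3-manifolds.

\begin{theorem}\label{thm:main}
There is an algorithm that computes $\op(X)$ from a triangulation of $X$.
Moreover, given $X$, $g\ge0$ and $b\ge1$, it is decidable whether $X$ has an open book decomposition with page $\Sigma_{g,b}$.
\end{theorem}

\begin{corollary}\label{cor:list}
The following can be computed from a triangulation of $X$.
\begin{enumerate}
\item The monodromy of a fibered knot of least genus in $X$.
\item The largest Euler characteristic of a page of an open book of $X$, the invariant studied by Rubinstein \cite{Ru}.
\item The least number of binding components of a planar open book of $X$.
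\end{enumerate}
\end{corollary}

Our induction requires a more general statement.
Let $R$ be a compact oriented surface in the interior of a 3-manifold $M$.
It may be disconnected or compressible, and it may have boundary.
Let $\Mod(R)$ be the group of mapping classes that preserve each component and fix $\partial R$ pointwise.
For $\varphi\in\Mod(R)$, let $M_\varphi$ be obtained by cutting along $R$ and regluing by $\varphi$.

\begin{theorem}\label{thm:reglue}
Given closed connected oriented $3$-manifolds $M$, $X$ and a surface $R\subset M$, it is decidable whether $M_\varphi\cong X$ for some $\varphi\in\Mod(R)$.
\end{theorem}

When $R$ bounds a union of solid tori, this is the closed case of Schmalian's Dehn filling algorithm \cite{Sm}.
In general, we first remove the obvious redundancies from $R$.
We then show that $M_\varphi\cong X$ forces \emph{one} component of $\varphi$ to have computably bounded distance in an arc and curve graph (Theorem~\ref{thm:key}).
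That component of $R$ can be traded for finitely many simpler surfaces, and the process repeats.

The principle that complicated gluings give complicated manifolds is familiar; see for example \cite{La02,BMNS}.
We need an effective version that allows several surfaces, with boundary and with compressions.
Our area count is modeled on Agol \cite{Ag00} and Lackenby \cite{La00,La02}, and our cusp estimate extends an argument of Futer and Schleimer \cite{FS} to compressible surfaces.
We also adapt the sweepout counts of \cite{Ha,BS} and Schleimer's use of parallel normal discs \cite{Sl}.

Section~\ref{sec:schemes} describes the algorithm and deduces the results above from Theorem~\ref{thm:key}.
Section~\ref{sec:tight} establishes an inequality for surfaces in the reglued manifold, and Section~\ref{sec:key} uses it to prove Theorem~\ref{thm:key}.
All 3-manifolds are compact and oriented, and $\cong$ respects orientations.
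The surface $\Sigma_{g,b}$ has genus $g$ and $b$ boundary components.
We use geometrization and the standard algorithms for essential spheres, discs and characteristic submanifolds \cite{JT,Ma}, for homeomorphism and hyperbolic structures \cite{Ku}, and for short slopes and systoles \cite[Section~3]{Sm}.

\section{Gluing schemes and proof of Theorem~\ref{thm:main}}\label{sec:schemes}

Call a connected surface \emph{large} if it has negative Euler characteristic and is not a pair of pants.
Its arc and curve graph $\AC$ has essential arcs and non-peripheral essential curves as vertices, with edges for disjointness.
We write $d$ for its metric.
This graph is hyperbolic with a universal constant \cite{HPW}, and $d$ is bounded in terms of intersection number.

A subset of $GL(2,\Z)$ is \emph{rational} if it is the image of a regular language.
Since this group is virtually free, rational sets are effectively closed under products and Boolean operations, and it is decidable whether a rational set is empty or meets a given conjugacy class \cite{DG}.
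The words representing elements of a rational set $\mathcal R$ form a context-free language.
Hence, by Parikh's theorem, for given matrices $\tau,B,\tau'$ the set
\begin{equation}\label{eq:parikh}
\{(a,b)\in\Z^2\mid \tau^aB\tau'^b\in\mathcal R\}
\end{equation}
is effectively semilinear.

\begin{definition}
A \emph{scheme} consists of
\begin{itemize}
\item a closed connected 3-manifold $X_0$;
\item a possibly disconnected 3-manifold $M$ whose boundary consists of tori grouped in pairs, with a nonempty rational set of gluing maps for each pair;
\item a surface $R\subset\Int M$ whose components $R_i$ are large.
\end{itemize}
A \emph{member} is a closed manifold obtained by choosing $\varphi\in\Mod(R)$ and one allowed gluing map for each pair.
Its \emph{value} is the connected sum of $X_0$ and its components.
\end{definition}

We order schemes first by the multiset of the numbers $3g+b$, where $R_i\cong\Sigma_{g,b}$, and then by the number of pairs.
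A multiset decreases when an entry is replaced by finitely many smaller ones.
This order is well-founded, and we call smaller schemes \emph{simpler}.
To \emph{replace} a scheme by a finite list means to compute a list of schemes that together have the same values.

Components that are not large can always be eliminated.
Discard discs and spheres, and replace a pair of pants by its three boundary collars.
Cut along a torus and allow all gluing maps.
For an annulus, cut along the boundary of a neighborhood and allow the powers of the corresponding twist.

We now \emph{prepare} a scheme, relative to a given $X$, in six steps.
Whenever a step produces a simpler scheme, we set that scheme aside.

\smallskip\noindent\emph{Step 1: spheres.}
Let $E$ be the exterior of $R\times[-1,1]$ in $M$.
Surger along spheres until $E$ is irreducible.
Add a summand $S^1\times S^2$ to $X_0$ whenever the sphere is nonseparating in the members.
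Move closed components of $M$ that miss $R$ into $X_0$.

\smallskip\noindent\emph{Step 2: discs.}
If a component of $L=\partial R\times\{0\}$ bounds a disc in $E$, add this disc to $R$.
Capping off induces a surjection of mapping class groups, so we obtain a simpler scheme with the same values.
The components of $L$ are called \emph{sutures}.

\smallskip\noindent\emph{Step 3: compressions.}
For each side $R_i\times\{\pm1\}$ that compresses in $E$, remove from $E$ a maximal compression body with this side as outer boundary, filling inner spheres by balls.
We call it a \emph{cap} of $R_i$.
The inner boundaries and the uncapped sides are incompressible in the remainder $E_1$.
No inner component is a disc, and each has Euler characteristic greater than $\chi(R_i)$.
Every mapping class of the inner boundary extends over the cap.

\smallskip\noindent\emph{Step 4: $I$-bundles.}
Compute the characteristic submanifold of $E_1$ relative to these surfaces.
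Suppose that an uncapped side of $R_i$ is, up to a collar, a horizontal boundary component of an $I$-bundle.
If the bundle is twisted, we call it a \emph{twisted cap} of $R_i$.
If it is a product whose other end lies in a side or inner boundary belonging to $R_j$ with $j\ne i$, then every regluing along $R_i$ can be achieved along $R_j$.
We then delete $R_i$ and obtain a simpler scheme.
By Euler characteristic, the only other possibility is a product joining the two sides of $R_i$.
Its union with $R_i\times[-1,1]$ is a mapping torus.

The \emph{block} $W_i$ is this mapping torus if there is one, and otherwise the union of $R_i\times[-1,1]$ and its caps.
A side to which nothing has been attached is \emph{bare}.
A block is
\begin{itemize}
\item \emph{anchored} if it has a bare side;
\item \emph{fibered} if it is a mapping torus or has two twisted caps;
\item \emph{enclosed} if it has two caps, at least one of them a compression body.
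\end{itemize}
The \emph{faces} are the components of $\partial W_i\setminus L$ other than tori.
They are incompressible in the exterior $P$ of the blocks, and $P$ is irreducible.
We identify a bare side with the face containing it.

\smallskip\noindent\emph{Step 5: tori.}
Cut along the unsutured tori in the $\partial W_i$, and along a parallel copy of each sutured torus that is incompressible in $P$.
Cut $P$ further along essential tori until none remains.
A piece of $P$ is \emph{attached} if it contains a face.
An attached piece is a solid torus, a collar of a sutured torus, or an atoroidal manifold with a boundary component of higher genus.
The other pieces are hyperbolic or Seifert fibered.
Cut the Seifert pieces among them into solid tori and copies of $\Sigma_{0,3}\times S^1$, and absorb unattached copies of $T^2\times I$ by multiplying gluing sets.
A copy glued to itself is kept as a torus bundle.
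A gluing torus is \emph{variable} if it comes from at least one of the original pairs.

In an attached piece of the last kind, let $\A$ be the characteristic annuli relative to the faces.
Their doubles are the JSJ tori of the double along the faces.
They cut the piece into $I$-bundles, solid tori, collars of boundary tori, and acylindrical parts.
The acylindrical parts are hyperbolic with geodesic boundary, and we fix small disjoint cusp neighborhoods in them.

On each bare side choose a non-peripheral curve $\gamma$, its \emph{anchor}.
Take a component of $\partial\A$ if possible.
Otherwise, by Step~4, the side lies in an acylindrical part up to a collar, and we take any curve.

\smallskip\noindent\emph{Step 6: fillings.}
Consider a variable torus that bounds a solid torus piece with meridian $\mu$.
If the other side is $\Sigma_{0,3}\times S^1$, split the rational set according to whether $\mu$ meets the fiber zero times, once, or at least twice.
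In the first case the slope is determined, so we fill and obtain a simpler scheme.
In the second case the two pieces form $T^2\times I$, which we absorb using \eqref{eq:parikh}.
This lowers the number of pieces and does not raise the number of variable tori.
We repeat until only the third case occurs.

Next suppose that the other side is a block, an attached piece or a hyperbolic piece.
For a block, all slopes give the same values by Step~3, and we fix one.
Suppose that an essential annulus joins a slope $s$ on the torus to a face.
Twisting along this annulus can be absorbed into $\varphi$, and the slopes meeting $s$ at most twice form finitely many orbits under the twist.
These slopes therefore give finitely many simpler schemes, and we keep the others.

In the remaining case the torus is a cusp.
We split off finitely many slopes, each giving a simpler scheme.
In an acylindrical part we keep only slopes of length at least $10$.
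In a hyperbolic piece we keep only slopes so long that the filled piece is hyperbolic and has a geodesic shorter than any in the hyperbolic pieces of $X$.
This is effective, since filling along a multislope of normalized length $\ell\ge8$ gives a hyperbolic manifold with cores of length less than $2\pi/(\ell^2-29)$; see \cite{HK} and \cite[Theorem~5.17 and Corollary~6.13]{FPS}.

\smallskip
We have thus replaced the scheme by simpler schemes and \emph{prepared} schemes, the latter no more complicated than the original.
In a prepared scheme, a filled acylindrical part has a metric of curvature at most $-1/2$ that agrees with the hyperbolic metric outside the filled cusps \cite[Theorem~2.1]{FKP}.
A filled collar is a solid torus with a singular fiber of order at least three.
So $\A$ remains characteristic after filling.
The filled attached pieces are irreducible, their faces and unsutured boundary tori are incompressible, and their $\Z^2$ subgroups are peripheral.

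\begin{definition}
Fix a member of a prepared scheme.
To each side of $R_i$ associate a set $Z^\pm\subset\AC(R_i)$.
For a bare side it consists of the anchor, and for a compression body it consists of the meridians.
For a twisted cap it consists of the vertices lying over simple arcs and curves of the base surface.
The \emph{distance} of the block is $d(Z^+,Z^-)$.
For a mapping torus with monodromy $\psi$, the distance is $\min_v d(v,\psi v)$.
\end{definition}

The next theorem is proved in Section~\ref{sec:key}.

\begin{theorem}\label{thm:key}
Given $X$ and a prepared scheme with $R\neq\emptyset$, one can compute $D$ such that every member with value $X$ has a block of distance at most $D$.
\end{theorem}

\begin{lemma}\label{lem:reduce}
Given a prepared scheme, $i$ and $D$, one can compute finitely many simpler schemes with the following properties.
Their values are values of the given scheme, and they include the values of all members in which $W_i$ has distance at most $D$.
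\end{lemma}

\begin{proof}
Consider the homeomorphisms of a cap that are the identity on its boundary outside the side of $R_i$.
Composing $\varphi_i$ with one of them does not change the member.
Up to these homeomorphisms, every vertex of $Z^\pm$ is within distance one of a computable finite set.
Indeed, in a compression body every meridian misses a minimal complete disc system, and these systems are classified by their labeled dual graphs.
For a twisted cap, the base has finitely many types of simple arcs and curves.
For a mapping torus we use conjugation instead, which moves $v$ into a finite set.

It therefore suffices to treat those $\varphi_i$ with $d(a,\varphi_i b)\le D+2$, for finitely many pairs $a,b$.
The group $\Mod(R_i)$ has finitely many orbits of edges.
So such a $\varphi_i$ is a product of boundedly many factors, each in a computable finite set or in the stabilizer of one of finitely many vertices.
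Up to finite index, a stabilizer is a product of groups $\Mod(U)$, where $U$ is an annulus or a complementary component of the vertex.
Each $U$ has smaller $3g+b$ than $R_i$.
Thus $\varphi_i$ lies in one of finitely many computable sets
\[
f_0\Mod(U_1)f_1\cdots\Mod(U_m)f_m.
\]
Each set is realized by a simpler scheme, with the $U_j$ on parallel copies of $R_i$.
\end{proof}

\begin{lemma}\label{lem:tori}
For a prepared scheme with $R=\emptyset$, it is decidable whether $X$ is a value.
\end{lemma}

\begin{proof}
Each component of a member is a union of two solid tori, or is irreducible with every gluing torus incompressible unless it bounds a solid torus piece.
By prime decomposition, it suffices to decide whether one component can be a given manifold $X'$, which is $S^3$ or a prime summand of $X$.
If a hyperbolic piece is filled, the answer is no by Step~6.
For a torus bundle, we test whether a rational set meets finitely many conjugacy classes.

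In the other cases, $X'$ has finitely many decompositions of the required kind up to homeomorphism, and they can be listed.
For lens spaces this is the uniqueness of the Heegaard torus.
Otherwise the decomposition refines the JSJ decomposition by vertical tori.
Each Seifert piece has finitely many fibrations up to homeomorphism, and each base orbifold has finitely many types of pants decomposition.

For each listed decomposition, we ask whether homeomorphisms of the pieces carry its gluing matrices into the allowed sets.
Up to finitely many computable choices, such homeomorphisms act on the boundary by meridional twists of solid tori, and by three fiber twists of sum zero on $\Sigma_{0,3}\times S^1$.
By \eqref{eq:parikh}, this is a question in Presburger arithmetic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reglue}]
Turn $(M,R)$ into a scheme and prepare it.
If a prepared scheme has no surface, apply Lemma~\ref{lem:tori}.
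Otherwise Theorem~\ref{thm:key} and Lemma~\ref{lem:reduce} reduce the question to finitely many simpler schemes.
Treat all simpler schemes in the same way.
The recursion is finitely branching and the order is well-founded, so it terminates.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:list}]
Let $M$ be the open book with page $\Sigma_{g,b}$ and identity monodromy, and let $R$ be a page.
Then $M_\varphi$ is the open book with monodromy $\varphi$.
So Theorem~\ref{thm:reglue} decides whether $X$ has an open book with this page.
Open books with connected binding exist, as do planar ones.
Hence $\op(X)$ and the numbers in (2) and (3) are found by testing pages in order.
For (1), enumerate the monodromies of genus $\op(X)$ until one gives $X$.
\end{proof}

\section{Hyperbolic geometry and tight surfaces}\label{sec:tight}

Fix $X$, a prepared scheme and a member.
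From now on, \emph{bounded} means bounded by a number computable from $X$ and the scheme, independently of the member.
The letter $C$ denotes such numbers.
The thresholds implicit in ``sufficiently large'' are computable in the same sense.

A \emph{cluster} is a component of the union of the blocks and the filled attached pieces, glued along faces and sutures only.
Its boundary consists of tori.
A fibered block is the only block in its cluster.
In this section $Y$ is a cluster with no fibered block.
We write $Y=P\cup_S W$, where $W$ is the union of its blocks, $P$ is the union of its filled attached pieces, and $S$ is a closed surface.
The sutures in $Y$ are again denoted by $L$.

Let $f\colon F\to Y$ be a map of a compact connected oriented surface, transverse to $S$ and $L$.
The points of $f^{-1}(L)$ are \emph{corners}, and they cut $f^{-1}(S)$ into \emph{borders}.
The components of $F$ cut along $f^{-1}(S)$ are \emph{patches}.
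For a patch $G$, let $k(G)$ be its number of corners, and put $\chi_-(G)=\max\{0,-\chi(G)\}$.
Let $i(G)$ be the sum of the geometric intersection numbers of its borders with the anchors.

\begin{definition}
The map $f$ is \emph{tight} if the following hold.
\begin{itemize}
\item[(T1)] No arc in a patch that joins corners of opposite signs is homotopic into $L$, within $P$ or $W$ and relative to its ends.
\item[(T2)] No patch in $P$ is a disc bounded by a closed border.
If an embedded arc in a patch in $P$ has its ends on borders and is homotopic in $P$ into a face, relative to its ends, then it is parallel in the patch to a subarc of a border.
\item[(T3)] A closed border that bounds a disc patch in $W$ is essential in $S$.
\end{itemize}
\end{definition}

We use surfaces of two kinds.
\begin{itemize}
\item[(A)] All blocks of $Y$ are anchored, and $f$ may be singular.
Each component of $\partial F$ maps to $\partial Y$ or to $\Int W$.
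In the latter case, if $L\ne\emptyset$, it is a multiple of a push-off of a suture.
\item[(B)] $F$ is an embedded essential sphere or disc, and its patches are incompressible.
Here we may also delete one enclosed block from $Y$ and let $\partial F$ lie in one of its faces.
Then $\partial F$ counts as a border.
\end{itemize}

Tightness is obtained by minimizing, in order, the number of corners, the sum of $\chi_-$ over the doubles of the patches in $P$ along their borders (with corners removed), and the number of closed borders.
A failure of (T1) cancels two corners.
A forbidden disc or arc can be pushed across a face.
This lowers the second quantity, or keeps it and lowers the third.
So any map of kind (A) is homotopic to a tight one.

For embedded surfaces, the loop theorem replaces these homotopies by compressions and boundary compressions.
We apply it in the exterior of $L$ for (T1), and in the double of $P$ for (T2).
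Thus an essential sphere or disc that is minimal among all such is tight and has incompressible patches.
Likewise, if $L=\emptyset$, an incompressible surface in an irreducible finite cover of $Y$ can be isotoped so that its projection is tight.

\begin{lemma}\label{lem:outside}
Every patch $G$ in $P$ of a tight map satisfies
\[
i(G)\le C\bigl(\chi_-(G)+k(G)\bigr).
\]
\end{lemma}

\begin{proof}
Put $c=\chi_-(G)+k(G)$.
If $c=0$ and $G$ has an essential border, then $G$ is an essential annulus.
It is homotopic into the characteristic submanifold \cite{Jo79}, so $i(G)=0$.
Assume $c>0$.

Homotope $G$, keeping its borders in the faces, to minimize the preimage of $\A$.
By (T2), every arc of this preimage spans its annulus.
Such an arc is not parallel into a border, so the arcs fall into at most $Cc$ parallel families.
By minimality, the rectangle between two adjacent parallel arcs is not homotopic into $\A$.
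After doubling, a family of $m$ arcs therefore gives a nontrivial element that fixes a path of length $m$ in the JSJ tree.
This tree is acylindrical with a universal constant \cite{WZ}.
So there are at most $Cc$ arcs, which settles the anchors in $\partial\A$.

Now let $\gamma$ be an anchor in an acylindrical part $H$.
Let $G'$ consist of the components of the preimage of $H$ that meet faces.
By the count above, $G'$ has a triangulation with at most $Cc$ triangles and no interior vertex, in which each boundary arc or circle lying in a face is a single edge.
Send the other boundary edges deep into the cusps, make the edges that cross $\gamma$ geodesic arcs or closed geodesics, and straighten with ruled triangles.
The induced metric has curvature at most $-1/2$ and area at most $Cc$.

Choose $w>0$ so that the $4w$-neighborhood of $\gamma$ is an embedded half tube missing the cusp neighborhoods.
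It is computable from the unfilled hyperbolic structure.
The crossings with $\gamma$ give disjoint segments of length $w$ in $\partial G'$.
The normals of length $w$ to these segments are disjoint and embedded.
Otherwise the first collision would give an embedded arc of length at most $2w$ between borders.
By nonpositive curvature this arc is not parallel into a border, while its image lies in the half tube, contrary to (T2).
Hence each crossing contributes area at least $w^2$.
\end{proof}

Consider an anchored block with surface $R$.
Its \emph{parabolic locus} consists of its unsutured boundary tori, annuli around its anchors, and annuli around its sutures together with any annular faces between them.
The free involution of $R$ determined by a twisted cap is denoted by $\iota$.

\begin{lemma}\label{lem:height}
There is a universal $d_0$ such that an anchored block of distance at least $d_0$ has a finite volume hyperbolic structure $Q$ with geodesic boundary and with cusps along the parabolic locus.
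Let $K$ be the cusp neighborhood of a suture, normalized so that the suture has length one on the Euclidean annulus $\partial K$.
Let $h$ be the height of this annulus.
Then the distance of the block is at most $C(h+1)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an anchor.
A compressing disc that misses the locus gives a meridian disjoint from $\gamma$.
Let $B$ be an incompressible annulus whose boundary misses the locus.
If the block is an $I$-bundle and $B$ is not boundary-parallel, then $B$ is vertical and the distance is at most two.
If the block is a compression body and $B$ is not boundary-parallel, an outermost arc argument gives a meridian disjoint from $\partial B$.
So the components of $\partial B$ in $R$ are peripheral.
They can be pushed into the inner boundary, and then $B$ is boundary-parallel after all.

Thus the double is irreducible and has no essential torus.
If it were Seifert fibered, the block would be an $I$-bundle with the locus as vertical boundary.
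A vertical square would then give a meridian in $R$ meeting $\gamma$ twice.
Hyperbolization now gives $Q$, and $K$ is embedded by Shimizu's lemma.

Let $\gamma'$ be the second anchor, the curve $\iota\gamma$, or a meridian, according to whether the block has no cap, a twisted cap, or a compression body.
We construct a chain of short curves from $\gamma$ to $\gamma'$.

\smallskip\noindent\emph{A family of maps.}
Consider maps $g\colon R\to Q$ that are homotopic to the inclusion, are straight on a triangulation, and send $\partial R$ very deep into the cusps.
Let $g_0$ send $\gamma$ very deep into its cusp.
Let $g_1$ do the same for $\gamma'$, or send it to a point of $\partial K$ if it is a meridian.
We can join them by straight maps $g_t$ with a bounded number of triangles.
To do so, move the images of the vertices, and perform each flip through a common subdivision.
The areas of the $g_t$ are at most a number $a$ that depends only on $R$.

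A connected graph in $R$ is \emph{short} for $g$ if it carries a non-peripheral essential simple curve, has $g$-length less than $\ell=8a+4$, and has image at distance less than $2$ from $\partial K$.
We claim that each $g=g_t$ has a short graph.
Let $K_s\subset K$ be the cusp neighborhood at depth $s$.
By the coarea formula, $g^{-1}(\partial K_s)$ has length at most $a$ for some generic $s\in[0,1]$.
If it contains a non-peripheral essential curve, we are done.
Otherwise one complementary region $U$ carries $\pi_1R$, and therefore maps outside $K_s$.
Its boundary has length at most $a+1$, and includes a circle $z$ that is parallel to the suture and maps to $\partial K_s$.

Measure $g$-distance from $z$ in $U$, with each boundary circle collapsed to a point.
As long as the $r$-neighborhood of $z$ carries only powers of $z$, its frontier contains, for generic $r$, a loop parallel to $z$.
This loop has length at least $e^{-1}$, since it maps outside $K_s$.
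The coarea formula gives $r\le ea$.
So some graph containing $z$, of length less than $\ell$, carries a noncyclic group.
As $R$ is not a pair of pants, this graph is short.

The same argument applies to $g_0$ on the component of $R\setminus\gamma$ adjacent to the suture, and gives a short graph that misses $\gamma$ up to isotopy.
It applies likewise to $g_1$ and $\gamma'$, except when $\gamma'$ is a meridian, in which case $\gamma'$ is itself short.

\smallskip\noindent\emph{A chain of curves.}
Let $\Gamma$ be a connected graph that carries a non-peripheral essential simple curve.
Call such a curve \emph{basic} if it is carried by a spanning tree of $\Gamma$ together with at most two more edges, and runs over each edge at most twice.
Every spanning tree has a basic curve.
Indeed, either an embedded cycle will do, or two of the cycles do not commute and span an essential pair of pants or one-holed torus.
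Spanning trees are connected by exchanges of single edges.
So any two basic curves are joined by a chain of basic curves in which consecutive intersection numbers are universally bounded.

Shortness is an open condition in $t$.
Two short graphs for the same $g_t$ are disjoint or have connected union.
We therefore obtain a chain of curves with universally bounded steps in $\AC(R)$, starting within distance one of $\gamma$ and ending within distance one of $\gamma'$.
Each is homotopic in $Q$ to a loop of length at most $4\ell$ within distance $2\ell+2$ of $\partial K$.
The annulus $\partial K_1$ is covered by at most $h+2$ unit balls, and the injectivity radius at their centers has a universal lower bound.
By packing, the chain meets at most $C(h+1)$ conjugacy classes of $\pi_1Q$.

If the block is an $I$-bundle, each class contains at most two curves of $R$.
Hence $d(\gamma,\gamma')\le C(h+1)$.
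This finishes the product case, and Lemma~\ref{lem:surgery} below finishes the twisted case.

For a compression body, let $\alpha,\beta$ be curves at distance at least $d_0$ from the meridians that are homotopic in the block.
Each defines a hyperbolic structure as in the first part of the proof, and the identity of the fundamental group matches the annular cusps of the two structures.
Such an isomorphism is induced by an isometry \cite[Theorem~1.2]{Fr}; compare \cite{Jo79}.
So a homeomorphism of the block preserves $R$ and takes $\alpha$ to $\beta$, and the two curves have the same distance to the meridians.
Along our chain this distance thus takes at most $C(h+1)$ values.
It changes by bounded steps and ends at most at $1$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:inside}
Given $\Lambda$, the following hold if all distances are sufficiently large.
Let $G$ be a patch in $W$ of a tight surface of kind \textup{(A)} or \textup{(B)}.
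\begin{enumerate}
\item If $G$ is a disc bounded by a closed border, then $i(G)\ge\Lambda$.
\item $\Lambda k(G)\le\chi_-(G)+i(G)$.
\end{enumerate}
Moreover, an enclosed block is irreducible, and its faces and unsutured boundary tori are incompressible in it.
\end{lemma}

\begin{proof}
Suppose first that the block is anchored.
In (1), the border lies on the bare side of a compression body.
The proof of the loop theorem builds a meridian from subarcs of this border, each used at most once.
This meridian meets the anchor at most $i(G)$ times, which proves (1).

For (2), assume $k(G)>0$ and put the borders in minimal position with the anchors.
By (T1), $\partial G$ crosses the parabolic annuli of the sutures in at least $k(G)/2$ spanning arcs.
Triangulate $G$ with at most $C(\chi_-(G)+k(G)+i(G))$ triangles, so that these arcs and the crossings of the anchors are edges.
Push these edges, and any component of $\partial F$ in $G$, deep into the cusps of $Q$.
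Keep the rest of $\partial G$ on the geodesic boundary, and straighten.
Each triangle has area at most $\pi$.

For generic $s\in[0,1]$, suppose that a component of the preimage of $K_s$ contains $j$ spanning arcs.
By (T1) they all cross in the same direction.
The boundary of the component is null-homologous, so its part on $\partial K_s$ crosses this annulus $j$ times algebraically.
That part has length at least $jh/e$.
By the coarea formula,
\[
\frac{h}{2e}\,k(G)\le C\bigl(\chi_-(G)+k(G)+i(G)\bigr),
\]
where $h$ is the least height of a suture cusp.
Lemma~\ref{lem:height} now gives (2).

Suppose next that the block is enclosed, so $G$ is embedded and incompressible.
Sweep out the block by copies $R_t$ of $R$ between the spines of the caps.
The spine of a compression body is its inner boundary together with a graph, and that of a twisted cap is its zero section.
Near either end, an embedded surface in general position meets $R_t$ in curves and arcs that miss a meridian or are $\iota$-invariant.
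Their non-peripheral essential components are within distance one of $Z^+$ or $Z^-$, respectively.

Consider an essential sphere, or a compressing disc for a face or unsutured torus.
It meets each regular level in an essential circle, for otherwise surgery would move it into one cap.
An innermost such circle is a meridian of a cap.
The circles at adjacent regular levels can be made disjoint.
Passing from one end to the other thus bounds $d(Z^+,Z^-)$ by a universal constant.
This proves the last assertion, and shows that (1) is vacuous here.

For (2), each corner lies on an arc of $\partial G$ transverse to the levels.
Follow the arc of $G\cap R_t$ that starts there.
It is essential in $R_t$ by (T1), and it moves by distance at most two at each critical level.
Choose an interval of levels on which these arcs stay at distance at least two from $Z^+\cup Z^-$, while each travels at least $d(Z^+,Z^-)-20$.
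On this interval $G\cap R_t$ contains no meridian, so circles that are trivial in $G$ are trivial in $R_t$.

Suppose that the arcs of one corner at levels $s<t$ are parallel in $G$.
The rectangle between them meets $R_s\cup R_t$ otherwise only in trivial circles.
So the two arcs are isotopic in $R$.
All the level arcs are disjoint in $G$, and hence form at most $C(\chi_-(G)+k(G))$ parallel families.
Averaging over the corners gives
\[
d(Z^+,Z^-)-20\le C\,\frac{\chi_-(G)+k(G)}{k(G)},
\]
and (2) follows.
\end{proof}

\begin{proposition}\label{prop:tight}
Given $x$, the following holds if all distances are sufficiently large.
A tight surface $F$ of kind \textup{(A)} or \textup{(B)} with $\chi_-(F)\le x$ has no corners and no disc patch bounded by a border.
Its borders have total intersection number at most $C\chi_-(F)$ with the anchors.
\end{proposition}

\begin{proof}
We may assume that $F$ meets $S$.
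Let $k$ be the number of corners, and $n$ the number of disc patches bounded by a closed border.
Let $y$ be the sum of $\chi_-$ over all patches, and $i$ the total intersection number with the anchors.
At most $2k$ patches have corners, so
\[
y\le\chi_-(F)+n+2k.
\]
Lemma~\ref{lem:outside} gives $i\le C(y+k)$, and Lemma~\ref{lem:inside} gives $\Lambda(k+n)\le y+i$.
Therefore
\[
\Lambda(k+n)\le(C+1)\bigl(x+3(k+n)\bigr).
\]
If $\Lambda>(C+1)(x+3)$, then $k=n=0$ and $i\le C\chi_-(F)$.
\end{proof}

In particular, the interior of a tight sphere or disc misses $S$, since an innermost border would bound a disc patch.

\section{Normal surfaces, finite covers and proof of Theorem~\ref{thm:key}}\label{sec:key}

We first record three lemmas that do not depend on Section~\ref{sec:tight}.
Let $\alpha,\beta$ be in minimal position.
If they are curves on a closed surface, a \emph{bicorn} is a simple curve made of one subarc of each.
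If they are arcs, a \emph{unicorn} is a simple arc made of one end segment of each.

\begin{lemma}\label{lem:surgery}
There is a universal $c$ such that every bicorn or unicorn of $\alpha,\beta$ lies within $c(d(\alpha,\beta)+1)$ of $\alpha$.
For the set $Z$ of a twisted cap, $d(v,Z)\le c(d(v,\iota v)+1)$.
\end{lemma}

\begin{proof}
Given a third curve or arc $\delta$, every bicorn or unicorn of $\alpha,\beta$ is within distance two of one for $\alpha,\delta$ or for $\delta,\beta$ \cite{PS,HPW}.
Apply this successively along a path from $\alpha$ to $\beta$.
In the case with boundary, use one arc disjoint from each consecutive pair of vertices of the path.
The unicorns of two successive arcs then miss a vertex of the path.
This proves the first assertion.

For the second, we may take $v$ to be an arc if there is boundary.
Make it geodesic in an $\iota$-invariant metric.
If its image in the base is simple, then $v\in Z$.
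Otherwise follow the image up to its first self-intersection.
The resulting loop is one-sided, and its preimage is a vertex of $Z$.
This preimage is a bicorn of $v,\iota v$, or meets a unicorn of $v,\iota v$ at most once.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $F$ be a closed two-sided normal or almost normal surface in a manifold with $t$ tetrahedra.
Suppose that its total Betti number is at most $b$, and let $\Gamma\subset F$ be a subcomplex with at most $b$ cells.
Then the manifold cut along $F$ has a triangulation, of size computable from $t$ and $b$, in which the copies of $\Gamma$ are subcomplexes.
\end{lemma}

\begin{proof}
In each tetrahedron, all but a universally bounded number of regions are products between parallel normal discs.
Take a regular neighborhood of the other regions and of the regions that meet $\Gamma$.
The remainder is an $I$-bundle whose vertical boundary has size bounded in terms of $t$ and $b$.
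Its horizontal boundary lies in copies of $F$, so the topological type of its base is bounded in the same way.
Retriangulate this bundle relative to its vertical boundary.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $Y$ be finite volume hyperbolic, or an $I$-bundle over a torus or Klein bottle.
One can compute a finite cover $Y'$ and finitely many connected two-sided incompressible surfaces in $Y'$ with the following property.
For each homotopically nontrivial loop, one of these surfaces cannot be properly homotoped off the loop.
\end{lemma}

\begin{proof}
By Agol \cite{Ag13} and Wise \cite{Wi}, some finite cover $Y'$ has the fundamental group of a compact nonpositively curved cube complex with embedded two-sided hyperplanes.
For the $I$-bundles this is clear.
Find the cover, the complex and the isomorphism by exhaustive search, and realize the isomorphism by a map.
For each hyperplane, homotope the map so that the preimage is incompressible, and take the components of the preimage.

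The axis of a nontrivial element crosses a hyperplane of the universal cover, and its ends diverge from this hyperplane on opposite sides.
So a lift of the loop has nonzero algebraic intersection number with a lift of one of our surfaces.
A homotopy moves the lifted surface a bounded distance, and therefore preserves this number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Suppose that a member has value $X$ and that all its blocks have sufficiently large distance.
We derive a contradiction in five steps.

\smallskip\noindent\emph{Step 1: clusters have bounded triangulations.}
Consider a fibered block.
Let $\psi$ be its monodromy or, for two twisted caps, the monodromy $\iota\iota'$ of its fibered double cover.
By hyperbolicity of $\AC(R)$, the stable translation length $\tau$ of $\psi$ is large.
In the twisted case we use Lemma~\ref{lem:surgery}: the almost fixed sets of $\iota$ and $\iota'$ are near $Z^+$ and $Z^-$, and hence far apart.
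In particular, $\psi$ is pseudo-Anosov.

By \cite{FS}, each maximal cusp of its mapping torus has height at least $\tau/(536\chi(R)^4)$ over the slope of $\partial R$.
That slope has length at most $6|\chi(R)|$ \cite{Ag00,La00}.
So all other slopes have large normalized length, also in the block itself.
The cluster is obtained by filling some cusps, possibly none, along slopes other than the sutures.
It is therefore hyperbolic, and the cores of any fillings are as short as we please.

Any other cluster is irreducible and has incompressible boundary.
Indeed, by Proposition~\ref{prop:tight}, a minimal essential sphere or disc would lie in $P$ or in a block, and there is none in either.
For the same reason, the complement of an enclosed block in its cluster is irreducible, and the faces of that block are incompressible in this complement.

It follows that the component of the member containing a cluster $Y$ is a union of irreducible manifolds along boundedly many incompressible tori.
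So this component is $S^3$ or a prime summand of $X$.
Normalize the tori in a triangulation of it.
By Lemma~\ref{lem:cut}, $Y$ belongs to a computable finite list.
This list depends only on $X$ and the number of tori, so we may use it to choose the remaining thresholds.

\smallskip\noindent\emph{Step 2: there is no fibered block.}
The hyperbolic manifolds in the list have a computable lower bound on their systoles.
So no cusp of a fibered block is filled, and $R$ is a fiber or semifiber of a manifold in the list.
A hyperbolic manifold has finitely many essential surfaces of given Euler characteristic, and they can be listed \cite[Section~6.3]{Ma}.
Computing the gluing maps of those that are fibers or semifibers bounds the distance.

\smallskip\noindent\emph{Step 3: there is no enclosed block.}
Suppose that $Y$ contains one, with surface $R$.
Let $Z^+$ belong to a compression body cap, and let $V'$ be the other cap.
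Let $S_0$ be the component of $\partial V'$ that contains $R$.
Let $V$ be a maximal compression body for $S_0$ in the exterior of $V'$ in $Y$.

By Step~1, $S_0\setminus R$ is incompressible in $V$, and the meridians of $V$ that lie in $R$ are exactly those in $Z^+$.
Also, $S_0\setminus R$ is incompressible in $V'$.
Thus every meridian of $V$ or $V'$ \emph{cuts} $R$, meaning that it has nonempty projection to $\AC(R)$.

We use the following result of Masur and Schleimer \cite[Lemma~11.7 and Section~12]{MS}.
If every meridian cuts a compressible subsurface, then every meridian projects within a universal distance of a meridian contained in that subsurface.
For the horizontal boundary of an $I$-bundle, the same holds with the arcs of vertical discs in place of contained meridians.
Consequently:
\begin{equation}\label{eq:project}
\text{meridians of $V$ and $V'$ project near $Z^+$ and $Z^-$, respectively.}
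\end{equation}

Suppose first that $V'$ is not a twisted bundle over a closed surface.
Then $V\cup_{S_0}V'$ is a Heegaard splitting, and it is strongly irreducible by \eqref{eq:project}.
Its boundary is incompressible on the inside by \cite{CG}, and on the outside by Step~1 and the maximality of $V$.
By Lemma~\ref{lem:cut}, $V\cup V'$ has a bounded triangulation.
A strongly irreducible Heegaard surface is isotopic to an almost normal surface \cite{St}, so we may take $S_0$ almost normal.

In the excluded case, $V\cup V'$ is the block, which again has incompressible boundary and a bounded triangulation.
The zero section of $V'$ has no compressing disc, since one would give a vertex of $Z^+\cap Z^-$.
Normalize the zero section and take $S_0$ to be its normal double.

We claim that some curve $c\subset S_0$ of bounded combinatorial length cuts $R$.
Let $\Gamma\subset S_0$ be a regular neighborhood of the cells adjacent to non-product regions on the side of $V$.
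It has bounded size.
Suppose that the claim fails.
Then no component of $\partial\Gamma$ cuts $R$, so none is a meridian of $V$.
Moreover, $R$ is isotopic into $\widehat H$, the union of discs of $S_0$ and a component $H$ of $S_0$ cut along $\partial\Gamma$.
If $H\subset\Gamma$, then curves of bounded length fill $\widehat H$, and one of them cuts $R$.
So $H$ is a horizontal boundary component of an $I$-bundle in $V$ made of product regions.
For each vertical annulus of this bundle, either both boundary curves are trivial in $S_0$, or the annulus is incompressible in $V$.
Choose a meridian $m\subset R$ of $V$ and isotope it into $H$.

If the bundle is a product, the copy $m'$ of $m$ at its other end does not cut $R$ and is null-homotopic in $V$.
So $m'$ is trivial in $S_0$.
It cuts from that end a planar surface whose other boundary curves are trivial.
The same is then true of $m$, which is absurd.
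If the bundle is twisted, extend it over the balls adjacent to its trivial vertical annuli.
Its horizontal boundary is now $\widehat H$ and its vertical boundary is incompressible.
So $\widehat H$ is incompressible, which is again absurd.
This proves the claim.

By Lemma~\ref{lem:cut}, $V$ and $V'$ have bounded triangulations with $c$ as a subcomplex.
There are finitely many such triangulations.
So $V$ has a meridian that meets $c$ boundedly often, and so does $V'$ outside the excluded case.
Then \eqref{eq:project} bounds $d(Z^+,Z^-)$.
In the excluded case $c$ and $\iota c$ have bounded intersection number, and Lemma~\ref{lem:surgery} gives the same conclusion.

\smallskip\noindent\emph{Step 4: there are no sutures.}
All blocks of a cluster $Y$ are now anchored, so Proposition~\ref{prop:tight} applies to singular surfaces.
Applied to discs, it shows that each suture has infinite order in $\pi_1Y$.
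If $L=\emptyset$, it shows that each block is $\pi_1$-injective.
In either case $\pi_1Y$ is infinite.

Consider a tight $\pi_1$-injective torus.
If it meets $S$, its patches are annuli whose borders can be homotoped off the anchors.
Since each $Q$ is acylindrical, the patches in $W$ can be homotoped into $S$.
So the torus is homotopic into $P$ or into a block, and hence into $\partial Y$.
By geometrization, $Y$ is hyperbolic or an $I$-bundle over a torus or Klein bottle.

Apply Lemma~\ref{lem:cross} to all such manifolds in the list.
This bounds the degree of the cover $Y'$ and the Euler characteristics of its surfaces.
By Proposition~\ref{prop:tight}, each of these surfaces can be homotoped off the preimage of $L$.
Since sutures have infinite order, Lemma~\ref{lem:cross} forces $L=\emptyset$.

\smallskip\noindent\emph{Step 5: closed anchored blocks.}
Take a block with closed surface $R$ and anchor $\gamma$.
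Let $W'\subset Y'$ be a component of its preimage.
It contains a loop that is nontrivial in $Y'$.
Let $F$ be a surface from Lemma~\ref{lem:cross} that cannot be homotoped off this loop, isotoped so that its projection is tight.
By Proposition~\ref{prop:tight}, the components of $F\cap W'$ are incompressible, are not discs, and have bounded Euler characteristic.
Their borders have bounded intersection number with the lifted anchors.
At least one component $G$ is not homotopic into $\partial W'$ relative to its boundary.

We use the effective covering theorem of Aougab, Patel and Taylor \cite{APT}: the distance between two curves on a closed surface is at most an explicit multiple of the distance between their lifts to a finite cover.
The multiple depends only on the genus and the degree.

If the block is a product, then $G$ meets both ends of $W'$.
Its boundary curves on the two ends are at distance bounded in terms of $\chi(G)$, as one sees by counting saddles \cite{Ha}.
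So the lifted anchors, and hence the anchors, are at bounded distance.
If the block has a twisted cap, the same argument in a further cover of degree at most two bounds $d(\gamma,\iota\gamma)$.
Lemma~\ref{lem:surgery} then bounds the distance of the block.

Finally, suppose that the block is a compression body.
Then $G$ meets the outer boundary of $W'$, in curves within distance $1-\chi(G)$ of a meridian $m'$ of $W'$ \cite{Sc}.
So $m'$ is at bounded distance from the preimage $\widetilde\gamma$ of $\gamma$.
Choose a meridian $m$ of the block whose intersection number $j$ with $\gamma$ is least.
By the loop theorem, as in Lemma~\ref{lem:inside}, every essential loop in $R$ that is null-homotopic in the block meets $\gamma$ at least $j$ times.
We show that a lift of $m$ is at bounded distance from $\widetilde\gamma$.

This is clear if $m'$ misses the lifts of $m$.
Otherwise put all curves in minimal position.
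An outermost arc in the disc bounded by $m'$ gives a subarc $w\subset m'$ with ends on one lift $m_0$ and interior disjoint from all lifts.
Surgery of $m_0$ along $w$ yields two meridians of $W'$.
Together they meet $\widetilde\gamma$ in $j+2|w\cap\widetilde\gamma|$ points, and each meets it at least $j$ times.
Hence $|w\cap\widetilde\gamma|\ge j/2$.
So some arc of $\widetilde\gamma$ between consecutive points of $w$ meets $m_0$ at most twice.
Closing this arc along $w$ gives a component of $\widetilde\gamma$, or a bicorn of such a component and $m'$, that meets $m_0$ at most twice.
Lemma~\ref{lem:surgery} bounds $d(\widetilde\gamma,m_0)$, and the covering theorem bounds $d(\gamma,m)$.

Every type of block has now been excluded, although $R\ne\emptyset$.
The largest of the finitely many thresholds used above is the required $D$.
\end{proof}

\end{document}
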